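\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,url}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of Age-Optimality in Multi-Server Information-Update Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a queue that forwards time-stamped updates to a destination over several exponential servers. Bedewy, Sun, and Shroff proved that the preemptive Last Generated First Served (LGFS) policy makes the age-of-information process stochastically smaller than every other causal policy does, whatever the generation times, arrival times, and buffer size. We give a simpler proof of this theorem. We fix a time stamp and look only at the first delivery of a packet that is at least that recent. With service driven by Poisson clocks, there is an instant, the same for all policies, before which this delivery is impossible, and preemptive LGFS makes the delivery at that instant. The proof uses no state vector and no induction over a pair of systems, and it covers idling and packet-dropping policies without a separate argument. It also gives the optimal age distribution in closed form.
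\end{abstract}

\section{Introduction}\label{Int}
A receiver of sensor readings, prices, or vehicle positions acts on the most recent update it holds. The staleness of that update is measured by the \emph{age-of-information} $\Delta(t)=t-U(t)$, where $U(t)$ is the largest generation time among the updates received by time $t$ \cite{KYG}.

One line of work computes the age of particular policies under Poisson arrivals. The average age was found for a First-Come First-Served server in \cite{KYG}, for a Last-Come First-Served server in \cite{KYG2}, and for parallel preemptive servers in \cite{Yates}. In \cite{AU}, the stationary age distribution was derived for three bufferless multi-server policies.

A second line of work asks which policy is best. In \cite{BSS}, Bedewy, Sun, and Shroff showed that, with exponential service times, the preemptive Last Generated First Served (LGFS) policy minimizes the whole age process in stochastic order. Their proof couples this policy with a work-conserving competitor and gives each system an $(m+1)$-dimensional state, where $m$ is the number of servers. Three auxiliary lemmas and a forward induction over arrivals and deliveries show that the two states remain ordered. Policies that idle are then treated by a separate, informal argument. The method of coupling followed by event-by-event comparison was later applied to packet replication \cite{BSS2}, multihop networks \cite{BSS3}, and multiple flows \cite{SUK,SK}; see \cite{survey} for a survey. For the multi-server theorem itself, we know of no proof simpler than the original one.

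In this paper, we ask whether the two systems need to be tracked together at all. They do not, and our contributions are as follows:
\begin{itemize}
\item We prove the age-optimality theorem of \cite{BSS} in full (Theorem~\ref{thm1}). For a fixed time stamp $x$, we identify the first opportunity to deliver a packet generated at or after $x$. No policy delivers such a packet earlier, and preemptive LGFS does not miss the opportunity. Each of these two statements concerns a single system and takes a few lines to check.
\item The same two statements give the optimal age distribution for arbitrary arrivals and show that it does not depend on the buffer size (Corollary~\ref{cor}). The same clocks also recover the throughput and delay result of \cite{BSS} (Theorem~\ref{thm2}).
\end{itemize}

Several ingredients come from earlier work. Matching service completions by freshness rank is the coupling of \cite{BSS}, and comparing the $j$-th freshest packet in service with the $j$-th freshest arrival is the idea behind Lemma~2* of that paper. Poisson clocks of potential completions are the classical device of uniformization \cite{Lippman}. Age has been expressed as a first-passage time in gossip networks \cite{MM}. Our addition is the reduction to one time stamp and one policy-independent instant, which replaces the state vector, the induction with its supporting lemmas, and the idling case. We use no result from these papers.

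\section{Model and Formulation}\label{sysmod}
\subsection{Notations and Definitions}
We write $[Z|A]$ for a random object distributed as $Z$ given $A$. Vectors and functions are compared pointwise, and all sets and functionals are taken to be measurable. A set $V\subseteq\mathbb{R}^k$ is \emph{upper} if $\mathbf{x}\in V$ and $\mathbf{x}\leq\mathbf{y}$ imply $\mathbf{y}\in V$.

\begin{definition}\label{def_st}\textbf{Stochastic Ordering:} \cite{SS}
Two processes on $[0,\infty)$ satisfy $X\leq_{\text{st}}Y$ if
\[
\mathbb{P}\{(X(t_l))_{l=1}^k\in V\}\leq\mathbb{P}\{(Y(t_l))_{l=1}^k\in V\}
\]
for every $k$, all times $t_1<\dots<t_k$, and every upper set $V\subseteq\mathbb{R}^k$.
\end{definition}

\subsection{Queuing System Model}
The model is that of \cite{BSS}. There are $m$ identical servers and a queue with room for $B\in\{0,1,\dots,\infty\}$ waiting packets. The system is empty before time $0$. A server holds at most one packet, and a packet occupies at most one server. Service times are exponential with rate $\mu$ and are \emph{i.i.d.} across time and servers.

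There are $n\leq\infty$ packets. Packet $i$ is generated at time $s_i\geq0$ and reaches the queue at time $a_i\geq s_i$. These times are arbitrary and independent of the service times; in particular, packets may arrive out of order. As is implicit in \cite{BSS}, finitely many packets arrive in each bounded interval. Simultaneous arrivals are handled one at a time. A packet with a larger generation time is called \emph{fresher}. We collect the parameters in $\mathcal{I}=\{n,(s_i,a_i)_{i=1}^n,B\}$.

\subsection{Scheduling Policy}
A policy chooses which packets to serve, and it may preempt, idle, or drop packets. It is \textbf{causal} if its choice at time $t$ is a measurable function of the arrivals so far, the deliveries before $t$, and a random seed that is independent of the service times. The set of causal policies is denoted by $\Pi$. A policy is \textbf{work-conserving} if packets wait only when all servers are busy. At a delivery instant, ``in service'' refers to the situation before the delivery.

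\subsection{Performance Metric}
Let $c_i$ be the delivery time of packet $i$, with $c_i=\infty$ if it is never delivered. For an initial value $U(0^-)$ shared by all policies, set
\begin{equation}\label{age}
\begin{split}
U(t)&=\max\big(\{U(0^-)\}\cup\{s_i:c_i\leq t\}\big),\\
\Delta(t)&=t-U(t).
\end{split}
\end{equation}
The age process is $\Delta=\{\Delta(t),t\geq0\}$. A subscript indicates the policy.

\begin{definition}\textbf{Age Penalty Functional:}
An age penalty functional is a non-decreasing functional $g$, that is, one for which $\Delta_1\leq\Delta_2$ implies $g(\Delta_1)\leq g(\Delta_2)$.
\end{definition}

Examples are the time-average age and, more generally, $\frac1T\int_0^Th(\Delta(t))\,dt$ for non-decreasing $h$. The average peak age is not such a functional in general \cite{survey}.

Throughput is measured by the number $\gamma(t)$ of deliveries up to time $t$. If $A(t)$ is the number of arrivals up to time $t$, the total delay accumulated by time $T$ is
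\begin{equation}\label{delay}
\sum_{i:\,a_i\leq T}\big(\min\{c_i,T\}-a_i\big)=\int_0^T\big(A(t)-\gamma(t)\big)\,dt.
\end{equation}
The mean delay is obtained by dividing by $A(T)$ and letting $T$ grow.

\section{Optimality Analysis}\label{analysis}
The preemptive LGFS policy of \cite{BSS}, which we denote by $P$, has two rules.
\begin{itemize}
\item \emph{Arrival.} The new packet takes an idle server if there is one. Otherwise, among the new packet and the $m$ packets in service, one with the smallest generation time goes to the queue (the new one, if it is among the oldest), and the other $m$ are served.
\item \emph{Delivery.} The freed server takes the freshest waiting packet, if any.
\end{itemize}
When the queue overflows, a waiting packet is dropped. The choice of that packet will not matter.

\begin{theorem}[\cite{BSS}, Theorem 1]\label{thm1}
Let the service times be exponential and \emph{i.i.d.} across time and servers. For every $\mathcal{I}$ and every $\pi\in\Pi$,
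\begin{equation}\label{eq1}
[\Delta_P|\mathcal{I}]\leq_{\text{st}}[\Delta_\pi|\mathcal{I}].
\end{equation}
Moreover, for every non-decreasing functional $g$ for which the expectations exist,
\begin{equation}\label{eq2}
\mathbb{E}[g(\Delta_P)|\mathcal{I}]=\min_{\pi\in\Pi}\mathbb{E}[g(\Delta_\pi)|\mathcal{I}].
\end{equation}
\end{theorem}

Fix $\mathcal{I}$, and take $m$ independent Poisson processes of rate $\mu$, called \emph{clocks} $1,\dots,m$. Almost surely, no ring coincides with an arrival or with another ring. Under any policy, give the packets in service the \emph{ranks} $1,2,\dots$, starting from the freshest and breaking ties by index. Deliveries are generated by the following rule:
\begin{quote}
\emph{When clock $j$ rings, the packet of rank $j$ is delivered. If fewer than $j$ packets are in service, nothing happens.}
\end{quote}
The policy observes its own deliveries but not the clocks.

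\begin{lemma}\label{lem}
For every $\pi\in\Pi$, this rule gives the delivery times $(c_i)_{i=1}^n$ the same joint law as in the original model.
\end{lemma}
\begin{proof}
This is the usual consequence of memorylessness; see Appendix~\ref{appA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Run all policies on the same clocks. For a real number $x$, call packet $i$ \emph{$x$-fresh} if $s_i\geq x$. Call a ring of clock $j$ an \emph{$x$-opportunity} if at least $j$ $x$-fresh packets have arrived before it. This notion does not involve the policy.

\smallskip
\emph{(a) Every policy delivers $x$-fresh packets only at $x$-opportunities.}
If the packet of rank $j$ is $x$-fresh, then so are the packets of ranks $1,\dots,j-1$, and all $j$ of them have arrived.

\smallskip
\emph{(b) If clock $j$ gives an $x$-opportunity at time $t$, then $P$ delivers an $x$-fresh packet at or before $t$.}
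Suppose that $P$ has delivered none before $t$. By the arrival rule, $P$ leaves an $x$-fresh packet without a server only when all $m$ servers are given to $x$-fresh packets. Preemption brings in only fresher packets, so this situation lasts until one of the $m$ is delivered, and hence until $t$. Thus at time $t$ either every $x$-fresh arrival is in service, or $m$ of them are. In both cases at least $j$ are in service. The packet of rank $j$ is therefore $x$-fresh, and the ring delivers it.

\smallskip
By (a) and (b), whenever $\pi$ delivers a packet with generation time $x$, policy $P$ has by then delivered one with generation time at least $x$. It follows from \eqref{age} that, almost surely,
\begin{equation}\label{path}
\Delta_P(t)\leq\Delta_\pi(t)\quad\text{for all }t\geq0.
\end{equation}
By Lemma~\ref{lem}, both processes have their original laws. Applying the indicator of an upper set to \eqref{path} and taking expectations gives \eqref{eq1}. Doing the same with $g$, and noting that $P\in\Pi$, gives \eqref{eq2}.
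\end{proof}

Step (a) assumes nothing about how $\pi$ uses its servers or its buffer, which is why idling and dropping need no attention. Step (b) uses only the arrival rule of $P$, which is why $B$ plays no role.

The two steps also determine the optimal age exactly. Let $A_x(u)$ be the number of $x$-fresh packets that have arrived by time $u$.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm1}, the law of the process $\Delta_P$ does not depend on $B$. For $x>U(0^-)$,
\begin{multline}\label{law}
\mathbb{P}\{\Delta_P(t)>t-x\,|\,\mathcal{I}\}\\
=\exp\Big(-\mu\int_0^t\min\{m,A_x(u)\}\,du\Big).
\end{multline}
\end{corollary}
\begin{proof}
By (a) and (b), for $x>U(0^-)$ we have $U_P(t)\geq x$ exactly when $[0,t]$ contains an $x$-opportunity. This describes the whole path of $U_P$ without reference to $B$. The $x$-opportunities form a Poisson process with intensity $\mu\min\{m,A_x(u)\}$, and \eqref{law} is the probability that it has no point in $[0,t]$.
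\end{proof}

Finally, the same clocks yield the companion result of \cite{BSS}.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem~\ref{thm1}, if $B=\infty$, then $P$ is also throughput-optimal and mean-delay-optimal in $\Pi$. More precisely, on the common clocks, $P$ almost surely maximizes $\gamma(T)$ and minimizes \eqref{delay} for every $T$.
\end{theorem}
The proof is in Appendix~\ref{appB}.

\section{Numerical Results}\label{numerical}
We check \eqref{law} against a known case; the proofs do not depend on this section. Let packets be generated by a Poisson process $N$ of rate $\lambda$, with $a_i=s_i$ and $U(0^-)=0$. Averaging \eqref{law} over the arrivals gives, for $0\leq y<t$,
\[
\mathbb{P}\{\Delta_P(t)>y\}=\mathbb{E}\exp\Big(-\mu\int_0^y\min\{m,N(u)\}\,du\Big).
\]
The right side is the survival function of a counter that starts at $0$, increases at rate $\lambda$, and is killed at rate $\mu\min\{m,k\}$ in state $k$. The limiting mean age is therefore $e_0$, where
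\[
e_m=\frac1{m\mu},\qquad e_k=\frac{1+\lambda e_{k+1}}{\lambda+k\mu}\quad(0\leq k<m).
\]
For $m=1$ this is $1/\lambda+1/\mu$, in agreement with \cite{KYG2}. For $\lambda=\mu=1$ and $m=1,2,3$, it equals $2$, $7/4$, and $31/18$. The mean and the distribution in this Poisson setting were previously obtained by other methods in \cite{Yates} and \cite{AU}, respectively.

\section{Conclusion}\label{Concl}
We have given a short proof that preemptive LGFS is age-optimal for exponential servers, arbitrary arrivals, and any buffer size. For each time stamp, the arrivals and the clocks determine the earliest instant at which a packet that recent can be delivered. Preemptive LGFS meets all of these instants on the same sample path.

\appendices
\section{Proof of Lemma~\ref{lem}}\label{appA}
Condition on the policy's seed and on the history up to a delivery at time $\tau$, or take $\tau=0$ at the start. By causality, the policy follows a deterministic plan until its next delivery. Let $S(u)$ be the set of packets it serves at time $u>\tau$ if nothing is delivered in $(\tau,u)$. Let $T_i$ be the time at which packet $i$ would be completed if this plan were followed indefinitely. We claim that in both models the $T_i$ are independent, with
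\[
\mathbb{P}\{T_i>t\}=\exp\Big(-\mu\int_\tau^t\mathbf{1}\{i\in S(u)\}\,du\Big).
\]
In the original model, this holds because the remaining service times at $\tau$ are independent exponentials of rate $\mu$, whether preempted packets resume or restart. In the clock model, the clocks start afresh at the stopping time $\tau$, and $T_i$ is the first ring in the set
\[
\{(u,j):u>\tau,\ \text{packet $i$ has rank $j$ in $S(u)$}\}.
\]
These sets are deterministic and are disjoint for different $i$, which proves the claim.

In both models, the next delivery occurs at time $\min_iT_i$ and is that of the minimizing packet; there is none if all $T_i$ are infinite. Each successive delivery thus has the same conditional law in the two models, and so the delivery sequences have the same law.\hfill$\square$

\section{Proof of Theorem~\ref{thm2}}\label{appB}
Suppose that $\gamma_\pi$ exceeds $\gamma_P$ for the first time at a ring of clock $j$. The two counts were equal before this ring, and the ring delivered a packet under $\pi$ but not under $P$. So $\pi$ held at least $j$ packets. Since $P$ has had the same number of arrivals and deliveries and drops nothing, it also held at least $j$ packets. As $P$ is work-conserving and $j\leq m$, it was serving at least $j$ packets. The ring then delivered one of them, a contradiction.

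Hence $\gamma_P\geq\gamma_\pi$ at all times. The delay comparison follows from \eqref{delay}, and Lemma~\ref{lem} transfers both comparisons to the original model.\hfill$\square$

\end{document}
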